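\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newtheorem{question}{Question}

\newcommand{\ep}{\varepsilon}
\newcommand{\cH}{\mathcal H}
\newcommand{\umdim}{\overline{\mathrm{mdim}}_M}
\newcommand{\ubox}{\overline{\dim}_B}

\title[The Assouad spectrum bound for metric mean dimension]{A short proof of the Assouad spectrum bound for metric mean dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baraviera, Carvalho and Pessil proved that the upper metric mean dimension of an $\alpha$-H\"older map on a compact metric space of finite Assouad dimension is at most $1-\alpha$ times the Assouad spectrum of the space at $\alpha$. We derive this theorem from a single covering inequality, which shows that each iterate raises the box dimension of the Bowen metric by at most that amount. The proof uses no subshifts, matrices or doubling constants, and gives the bound on every compact metric space. We also shorten the proof of its sharpness on the interval.
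\end{abstract}

\maketitle

\section{Introduction}

Lindenstrauss and Weiss \cite{LW} defined the metric mean dimension of a dynamical system as the growth rate of its entropy at scale $\ep$, relative to $\log(1/\ep)$. On a space of finite box dimension, this rate is zero for every Lipschitz map, because the entropy is finite (cf.\ \cite[Theorem 3.2.9]{KH}). H\"older maps behave differently. Already on the interval, they may have infinite entropy \cite{Haz} and even positive metric mean dimension \cite{ARA}.

\smallskip

Baraviera, Carvalho and Pessil \cite{BCP} discovered that the H\"older exponent still limits the metric mean dimension, and that the relevant feature of the phase space is the Assouad spectrum of Fraser and Yu \cite{FY}. The aim of this note is a simpler proof of that theorem, which also dispenses with its hypothesis on the space.

\smallskip

The two subsections below state the results and compare the arguments with earlier ones. Section~\ref{prelim} collects the definitions, Sections~\ref{proofA} and \ref{proofB} contain the proofs, and a question closes the paper. Apart from Fekete's lemma on subadditive sequences, everything we use is proved here. Results of \cite{BCP} are quoted from its arXiv version.

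\subsection{H\"older regularity}

A self-map $T$ of a compact metric space $(X,d)$ is \emph{$\alpha$-H\"older}, where $0<\alpha<1$, when for some $C>0$
\begin{equation}\label{holder}
d(Tx,Ty)\,\leq\,C\,d(x,y)^\alpha\qquad\forall\,x,y\in X.
\end{equation}
Let $\cH(T)$ consist of $0$ and all such exponents $\alpha$. We write $\umdim$ for the upper metric mean dimension, $\ubox$ for the upper box dimension, $\dim_A$ for the Assouad dimension and $\dim_A^\alpha$ for the Assouad spectrum at $\alpha$.

\begin{maintheorem}\label{thmA}
Let $T$ be a continuous self-map of a compact metric space $(X,d)$. For every $\alpha\in(0,1)$ such that $T$ is $\alpha$-H\"older,
\begin{equation}\label{main1}
\umdim(X,d,T)\,\leq\,(1-\alpha)\,\dim_A^\alpha(X,d).
\end{equation}
Moreover, whenever $0<\dim_A(X,d)<+\infty$,
\begin{equation}\label{main2}
\sup\cH(T)\,\leq\,1-\frac{\umdim(X,d,T)}{\dim_A(X,d)}.
\end{equation}
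\end{maintheorem}

For spaces of finite Assouad dimension this is \cite[Theorem 1]{BCP}. The proof given there, the only one we know of, has four stages. The map is replaced by the subshift of compact type determined by its graph, using \cite[Theorem B]{Pes}. The entropy of this subshift at scale $\ep$ is bounded through the spectral radius of a transition matrix, using \cite[Lemma 6.1]{Pes}. Gershgorin's theorem reduces the spectral radius to row sums. Finally, the row sums are estimated by a packing lemma. The doubling property of $X$ enters twice, in the packing lemma and in removing the constant $C$.

\smallskip

We let the scale go to zero before the time goes to infinity. If $d_n$ is the $n$-th Bowen metric, the whole proof consists of the inequalities
\begin{align}
\ubox(X,d_{n+1})\,&\leq\,\ubox(X,d_n)+(1-\alpha)\dim_A^\alpha(X,d),\label{step}\\
\umdim(X,d,T)\,&\leq\,\tfrac1n\,\ubox(X,d_n).\label{meanbox}
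\end{align}
The first comes from subdividing a cover once, and the second is read off the definitions. The constant $C$ costs only a fixed change of scale, which the box dimension ignores. This is why no doubling is needed.

\smallskip

The ingredients have the following origins. That the spectrum at $\alpha$ counts the pieces in the image of a small set under an $\alpha$-H\"older map is the insight of \cite{BCP}. Inequality \eqref{meanbox} expresses the known comparison between metric mean dimension and mean box dimension; see Gutman and \'Spiewak \cite{GS} for subshifts of $[0,1]^{\mathbb Z}$, and Carvalho and Rodrigues \cite{CR} for general maps. Changing the scale by a fixed factor per iterate is the device behind the Lipschitz bound in \cite{KH}. Lastly, \eqref{step} is modelled on the classical bound $2-\alpha$ for the box dimension of the graph of an $\alpha$-H\"older function on an interval (cf.\ \cite[Section 11.1]{Fal}). Our contribution is to notice that this graph estimate can be iterated, and then yields the theorem: the space $(X,d_{n+1})$ is isometric to the graph of $T^n\colon(X,d_n)\to(X,d)$, and this map is $\alpha$-H\"older for every $n$.

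\begin{example}[A space of infinite Assouad dimension]
Let $(e_j)_j$ be the unit vectors of $\ell^\infty$ and $Z=\{0\}\cup\{2^{-k}e_j:1\leq j\leq k\}$. The ball of radius $2^{1-k}$ about $0$ contains $k$ points which are $2^{-k}$ apart, yet $O(\log^2(1/\ep))$ sets of diameter at most $\ep$ cover $Z$. So $[0,1]\times Z$, with the maximum metric, has infinite Assouad dimension and Assouad spectrum identically $1$. It lies outside the scope of \cite[Theorem 1]{BCP}, while \eqref{main1} gives the bound $1-\alpha$ for all its $\alpha$-H\"older self-maps.
\end{example}

\subsection{Horseshoes in the interval}\label{horseshoes}

The sharpness of Theorem~\ref{thmA} was established in \cite{BCP} with a family of maps due to Kolyada and Snoha \cite{KS}. Take numbers $0=a_0<a_1<\cdots$ converging to $1$, and odd positive integers $b_1,b_2,\dots$. Cut $J_k=[a_{k-1},a_k]$ into $b_k$ closed intervals of length $\ep_k=|J_k|/b_k$, called branches. Let $T_{a,b}$ be the continuous self-map of $[0,1]$ which fixes $1$ and every $a_k$, and sends each branch of $J_k$ affinely onto $J_k$.

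\begin{maintheorem}\label{thmB}
With respect to the Euclidean distance,
$$\umdim([0,1],|\cdot|,T_{a,b})\,=\,\limsup_{k\to+\infty}\frac{\log b_k}{\log(1/\ep_k)}\,=\,1-\sup\cH(T_{a,b}).$$
\end{maintheorem}

For decreasing $(|J_k|)_k$ and increasing $(b_k)_k$, these are the assertions of \cite[Theorem 2]{BCP} about the upper metric mean dimension. There the first equality is derived from a volume formula for subshifts on Ahlfors regular alphabets \cite[Theorem 3]{BCP}. We neither use nor reprove that formula, since Theorem~\ref{thmA} already supplies the required upper bound. For the lower metric mean dimension, see Remark~\ref{lower}.

\section{Preliminaries}\label{prelim}

Throughout, $(X,d)$ is a nonempty compact metric space, $B_r(x)$ is the open ball of radius $r$ about $x$, and $S(E,d,\ep)$ is the least number of open sets of $d$-diameter at most $\ep$ that cover $E\subset X$. The definitions agree with those of \cite{BCP}.

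\subsection{Metric mean dimension}

For a continuous map $T\colon X\to X$, the Bowen metrics
$$d_n(x,y)\,=\,\max_{0\leq j<n}d(T^jx,T^jy),\qquad n\geq1,$$
all induce the topology of $d=d_1$. If $U$ has $d_n$-diameter at most $\ep$ and $V$ has $d_m$-diameter at most $\ep$, then $U\cap T^{-n}V$ has $d_{n+m}$-diameter at most $\ep$. Thus $\log S(X,d_n,\ep)$ is subadditive in $n$, and by Fekete's lemma the entropy at scale $\ep$ satisfies
\begin{equation}\label{inf}
h_\ep(T)\,:=\,\lim_{n\to+\infty}\frac1n\log S(X,d_n,\ep)\,=\,\inf_{n\geq1}\frac1n\log S(X,d_n,\ep).
\end{equation}
One sets
$$\umdim(X,d,T)=\limsup_{\ep\to0^+}\frac{h_\ep(T)}{\log(1/\ep)},\qquad
\ubox(X,d)=\limsup_{\ep\to0^+}\frac{\log S(X,d,\ep)}{\log(1/\ep)}.$$
The lower metric mean dimension is defined with $\liminf$ instead.

\subsection{Other fractal dimensions}

The \emph{Assouad dimension} $\dim_A(X,d)$ is the infimum of the $s\geq0$ for which there are $K,R_0>0$ with
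$$S(B_R(x),d,r)\,\leq\,K\,(R/r)^s\qquad\forall\,x\in X,\quad\forall\,0<r<R<R_0,$$
where $\inf\emptyset=+\infty$. The \emph{Assouad spectrum} $\dim_A^\alpha(X,d)$ at $\alpha\in(0,1)$ is obtained by imposing this only when $R=r^\alpha$. In other words,
\begin{equation}\label{spectrum}
(1-\alpha)\dim_A^\alpha(X,d)=\limsup_{\ep\to0^+}\frac{\log N_\alpha(\ep)}{\log(1/\ep)},
\quad\text{where}\quad N_\alpha(\ep)=\max_{x\in X}S(B_{\ep^\alpha}(x),d,\ep).
\end{equation}
From the definitions, and because finitely many balls of radius $R_0/2$ cover $X$,
\begin{equation}\label{trivial}
\dim_A^\alpha(X,d)\,\leq\,\dim_A(X,d)\qquad\text{and}\qquad\ubox(X,d)\,\leq\,\dim_A(X,d).
\end{equation}

The next inequality, due to Fraser and Yu \cite[Proposition 3.1]{FY}, is needed only for the extension to spaces of infinite Assouad dimension. We include a proof to show that it holds in that generality.

\begin{lemma}\label{box}
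For every $\alpha\in(0,1)$, one has $\ubox(X,d)\leq\dim_A^\alpha(X,d)$.
\end{lemma}

\begin{proof}
Let $s>\dim_A^\alpha(X,d)$ and write $\ep'=\ep^\alpha/2$. By \eqref{spectrum}, there is $\ep_0\in(0,1)$ such that $\ep'\geq2\ep$ and $N_\alpha(\ep)\leq(\ep'/\ep)^s$ for all $\ep<\ep_0$. A set of diameter at most $\ep'$ lies in a ball of radius $\ep^\alpha$, so for these $\ep$
$$\ep^s\,S(X,d,\ep)\,\leq\,\ep^s\,N_\alpha(\ep)\,S(X,d,\ep')\,\leq\,(\ep')^s\,S(X,d,\ep').$$
Repeating this until the scale enters $[\ep_0,1)$ gives $\ep^sS(X,d,\ep)\leq S(X,d,\ep_0)$. Hence $\ubox(X,d)\leq s$.
\end{proof}

\section{Proof of Theorem~\ref{thmA}}\label{proofA}

Let $T$ satisfy \eqref{holder}. We may assume that $\dim_A^\alpha(X,d)$ is finite. Then so is $\ubox(X,d)$, by \eqref{trivial} if the Assouad dimension is finite and by Lemma~\ref{box} otherwise. Fix $c\in(0,1)$ with $Cc^\alpha<1$. We claim that, for all $n\geq1$ and $\ep>0$,
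\begin{equation}\label{key}
S(X,d_{n+1},\ep)\,\leq\,N_\alpha(\ep)\;S(X,d_n,c\,\ep).
\end{equation}
Indeed, let $U$ be an open set of $d_n$-diameter at most $c\,\ep$, and let $x\in U$. For each $y\in U$,
$$d(T^nx,T^ny)\,\leq\,C\,d(T^{n-1}x,T^{n-1}y)^\alpha\,\leq\,C\,(c\,\ep)^\alpha\,<\,\ep^\alpha.$$
So $T^n(U)$ lies in $B_{\ep^\alpha}(T^nx)$, and is covered by at most $N_\alpha(\ep)$ open sets $V$ of $d$-diameter at most $\ep$. The open sets $U\cap T^{-n}V$ cover $U$ and have $d_{n+1}$-diameter at most $\ep$. Subdividing each member of a smallest cover in this way proves \eqref{key}.

Take logarithms in \eqref{key}, divide by $\log(1/\ep)$ and let $\ep\to0^+$. In view of \eqref{spectrum} and $\log(c\,\ep)/\log\ep\to1$, we obtain \eqref{step}. By \eqref{inf} we have $h_\ep(T)\leq\frac1n\log S(X,d_n,\ep)$, which gives \eqref{meanbox}. Therefore, for every $n\geq1$,
$$\umdim(X,d,T)\,\leq\,\frac{\ubox(X,d_n)}{n}\,\leq\,\frac{\ubox(X,d)}{n}+\frac{n-1}{n}\,(1-\alpha)\dim_A^\alpha(X,d),$$
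and \eqref{main1} follows as $n\to+\infty$.

Together with \eqref{trivial}, this shows that $\umdim(X,d,T)\leq(1-\alpha)\dim_A(X,d)$ for all $\alpha\in\cH(T)$; for $\alpha=0$ use instead \eqref{meanbox} with $n=1$, which holds for any continuous map. Solving for $\alpha$ yields \eqref{main2}.\qed

\section{Proof of Theorem~\ref{thmB}}\label{proofB}

Write $T=T_{a,b}$ and $\beta=\limsup_k\log b_k/\log(1/\ep_k)\in[0,1]$. It suffices to prove that
\begin{equation}\label{cycle}
\beta\,\leq\,\umdim([0,1],|\cdot|,T)\,\leq\,1-\sup\cH(T)\,\leq\,\beta.
\end{equation}
The middle inequality is \eqref{main2}, since the interval has Assouad dimension $1$.

\smallskip

The first one is the usual horseshoe count (cf.\ \cite[Lemma 6]{VV}). The $(b_k+1)/2$ odd-numbered branches of $J_k$ are at least $\ep_k$ apart, and each is mapped onto $J_k$. Every itinerary of length $n$ through them is thus followed by some point, and points with different itineraries are at $d_n$-distance at least $\ep_k$. Hence $h_{\ep_k/2}(T)\geq\log(b_k/2)$. As $\ep_k\to0$, the inequality follows.

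\smallskip

For the last one, which is trivial if $\beta=1$, let $0<\alpha<1-\beta$. Then $H=\sup_kb_k\,\ep_k^{1-\alpha}$ is finite. On $J_k$ the map is $b_k$-Lipschitz and its image has length $b_k\ep_k$, so
$$|Tx-Ty|\,\leq\,b_k\min\{|x-y|,\ep_k\}\,\leq\,H\,|x-y|^\alpha\qquad\forall\,x,y\in J_k.$$
If $x<y$ do not lie in a common $J_k$, let $u\leq v$ be the least and the greatest of the fixed points $a_0,a_1,\dots$ and $1$ that belong to $[x,y]$. The points $x,u$ coincide or share some $J_k$, and the same is true of $v,y$. Consequently,
$$|Tx-Ty|\,\leq\,H(u-x)^\alpha+(v-u)+H(y-v)^\alpha\,\leq\,(2H+1)(y-x)^\alpha.$$
Thus $\alpha\in\cH(T)$, and \eqref{cycle} is proved.\qed

\begin{remark}
The H\"older estimate used only that $H$ is finite. Given $\alpha\in(0,1)$, take $b_k=3^k$ and $|J_k|$ proportional to $b_k^{-\alpha/(1-\alpha)}$. Then $b_k\,\ep_k^{1-\alpha}$ is constant, so $T$ is $\alpha$-H\"older and $\beta=1-\alpha$. Equality therefore holds in \eqref{main1} as well. Interval maps with this property were constructed in \cite{ARA}.
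\end{remark}

\begin{remark}\label{lower}
In \cite[Theorem 2]{BCP} it is also stated that the lower metric mean dimension of $T_{a,b}$ equals $\liminf_k\log b_k/\log(1/\ep_k)$. We have left this out because it can fail when the scales are very sparse (compare the examples in \cite[Section 3]{ARA}). Take $b_k=3^{k!}$ and $|J_k|$ proportional to $3^{-k!}$, so that the quotient tends to $1/2$, and put $\delta_k=2(1-a_k)\leq3|J_{k+1}|$. The invariant interval $[a_k,1]$ has $d_n$-diameter $\delta_k/2$ for all $n$. On the invariant interval $[0,a_k]$ the map is $b_k$-Lipschitz, so for fixed $k$ this interval splits into $O(b_k^n)$ pieces of $d_n$-diameter at most $\delta_k/2$. Enlarging all these sets slightly to open ones, we get $h_{\delta_k}(T)\leq k!\log3$, whereas $\log(1/\delta_k)\geq(k+1)!\log3-O(1)$. So the lower metric mean dimension is $0$.
\end{remark}

\section{An open question}

When the Assouad dimension is finite, the argument of \cite{BCP} gives $h_{2\ep}(T)\leq\log N_\alpha(\ep)+O(1)$ at each scale, and so it also applies to lower limits. Iterating \eqref{key} involves the scales $\ep,c\,\ep,c^2\ep,\dots$ together, and a lower limit need not be approached along all of them at once.

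\begin{question}
For an $\alpha$-H\"older self-map of an arbitrary compact metric space, is the lower metric mean dimension at most $\liminf_{\ep\to0^+}\log N_\alpha(\ep)/\log(1/\ep)$?
\end{question}

\end{document}
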